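# A Velocity Gap for Unsteady Cracks in Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marder and Gross found that an ideal brittle lattice has no steadily moving cracks at low speed. That leaves room for slow motion of other kinds, such as short runs separated by long pauses. This paper proves a velocity gap for unsteady motion in underdamped strips. First we show, for their one-dimensional model and for the square lattice, that every crack loaded beyond the lattice-trapping threshold has mean speed at least $v_*>0$. The bound is independent of the initial state, of the order in which bonds break, and of how small the overload is. Next we show that at any load a crack with a compact tip either stops for good or breaks bonds at bounded intervals. This result also covers the triangular lattice when bonds break in order. Finally, we prove that with fixed Stokes drag the gap closes as the strip is made wider.

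## 1. Introduction

Continuum theory allows a crack loaded just beyond threshold to move as slowly as one likes. Cracks in lattices appear to behave differently. Three findings motivate this study:

- A crack at rest remains trapped by the lattice up to a load $\Delta_+$ above the Griffith value (Thomson, Hsieh, and Rana, 1971).
- Steady states can be constructed by the Wiener–Hopf method (Slepyan, 1981). Evaluating them numerically, Marder and Liu (1993) and Marder and Gross (1995) found that those below roughly 30% of the wave speed violate the fracture criterion.
- Cracks need not move steadily. Bonds can fail in clusters (Mishuris, Movchan, and Slepyan, 2009), or ahead of the main crack (Slepyan, Ayzenberg-Stepanenko, and Mishuris, 2015).

The absence of slow steady states therefore does not show that slow cracks are impossible. Marder and Gross themselves suggested that apparently quasi-static growth might be an alternation of rapid motion and arrest.

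The physical explanation for the gap is dynamic overshoot (Slepyan, Ayzenberg-Stepanenko, and Dempsey, 1999; Slepyan, 2000): when one bond snaps, the next is stretched beyond its static extension. Large viscosity removes the effect and restores slow steady states (Kessler and Levine, 1999), and anisotropy can open windows at low speed (Gorbushin and Mishuris, 2017). The rigorous work of Qian (2026) on trapping concerns equilibria. We know of no published proof of a gap for general time-dependent motion.

The difficulty is that a crack with an arbitrary past is surrounded by its own waves, and these might cancel the overshoot. We show that they cannot. The intact strip carries waves of slightly higher frequency than the cracked strip. If the overshoot failed, radiation in this band would have to vanish, and that is incompatible with the sudden loss of force in a snapping bond. The first step is a quantitative form of the Pringsheim–Landau theorem (Widder, 1941), whose use to force oscillation is familiar for delay equations (Győri and Ladas, 1991).

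Section 2 defines the models and states the results. Section 3 proves overshoot for the chain and the square lattice, and Section 4 treats the triangular lattice. Section 5 derives the velocity gap, and Section 6 compares it with the steady-state theory. Three calculations are placed in Appendices.

## 2. Definition and Energetics

### 2.1 The models

All masses equal one, and displacements are scalar (Mode III).

- The *chain* consists of two rows joined by unit springs, horizontally and vertically. Each mass is tied by a spring of stiffness $1/N$ to a grip at height $\pm U$.
- The *square* and *triangular* strips have unit springs and free rows $y=\pm\frac12,\dots,\pm(N-\frac12)$. The rows $y=\pm(N+\frac12)$ are held at $\pm U$.

Only bonds crossing the midline can break. Number them by $j\in\mathbb Z$, and write their extensions as $x_j=\langle e_j,u\rangle$. Here $e_j$ equals $1$ at the upper end of the bond and $-1$ at the lower end, and brackets are bilinear. Bond $j$ breaks permanently at the first time $t_j$ at which $|x_j|=1$. If $B$ is the current set of broken bonds, then

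$$\ddot u+b\dot u+A_B(u+\eta\dot u)=F,\qquad A_B=A_{\mathbb Z}+\sum_{j\notin B}e_j\otimes e_j. \tag{2.1}$$

The constant force $F$ comes from the grips, and $A_{\mathbb Z}$ is the stiffness matrix of the fully cut strip. For $\eta=0$ these are the scalar models of Marder and Gross, apart from units. The term in $\eta$ is Kelvin viscosity. We always take $b,\eta\ge0$ and $b+\eta>0$.

In the intact strip each crack bond has extension $\sigma=2U/(2N+1)>0$. The dimensionless load is $\Delta=\sigma\sqrt{2N+1}$.

A *motion* is a spatially bounded solution of (2.1) in which $B$ initially differs from $\{j<0\}$ by a finite set, and finitely many bonds break in any finite time. A motion exists whenever $\sigma<1$ and the initial state tends to the intact equilibrium far to the right. Indeed, velocities are bounded on bounded time intervals, so distant bonds cannot reach threshold in a short time, and one solves the linear equation from each break to the next.

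Let $a(t)$ be the first intact bond, and let $r(t)-1$ be the last broken one. Then $r-a$ is the length of the process zone. We call the tip *clean* when $r=a$.

The spectrum of every $A_B$ lies in $[\lambda_0,\Lambda]$, where $\lambda_0$ is the bottom of the spectrum of $A_{\mathbb Z}$ and $\Lambda<9$ is the top for $A_\emptyset$. For the chain $\lambda_0=1/N$. For the square lattice $\lambda_0=4\sin^2[\pi/(4N+2)]$, and for the triangular lattice it is twice this. The strip is *underdamped* if

$$(b+\eta\lambda)^2<4\lambda\qquad\text{for all }\lambda\in[\lambda_0,\Lambda]. \tag{2.2}$$

For $\eta=0$ this means $b<2\sqrt{\lambda_0}$. For $b=0$ it holds at every width if $\eta\le2/3$.

### 2.2 Static cracks

Let $\bar x_j(B)$ be the extensions in the equilibrium $A_B^{-1}F$. They are proportional to $\Delta$. Define $\Delta_+$ by requiring a clean tip to have $|\bar x_a|=\Delta/\Delta_+$.

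Breaking the bond at a clean tip translates the equilibrium by one bond, and so releases energy $\Delta^2/2$. The same release equals $\bar x_a^2(1+\rho)/2$, where $\rho$ is the compliance across the bond after its removal. A path of at most three intact springs still joins its ends, so $\rho\le3$ and

$$\Delta_+=\sqrt{1+\rho}\le2 .$$

In the chain and square lattice only fields odd about the midline couple to the crack. On these fields, viewed in the upper half, $A_B$ is positive definite and connected, with nonpositive off-diagonal entries. Its inverse therefore has positive entries. Breaking bond $q$ adds $\bar x_q(B)A_{B\cup\{q\}}^{-1}e_q$ to the equilibrium. Hence

$$\text{every }\bar x_j(B)\text{ is positive and strictly increasing in }B. \tag{2.3}$$

In particular $\bar x_a\ge\Delta/\Delta_+>\sigma$ for every pattern, and a clean crack can remain at rest when $\Delta<\Delta_+$.

### 2.3 Results

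Speeds are measured in bonds per unit time.

**Theorem 1.** *For an underdamped chain or square strip there is $v_*>0$, depending only on the lattice, $N$, $b$ and $\eta$, such that every motion at every load $\Delta>\Delta_+$ satisfies*
$$\liminf_{t\to\infty}a(t)/t\ge v_* .$$

**Theorem 2.** *Take an underdamped strip and an integer $D\ge0$, with $D=0$ for the triangular lattice. There are $T,\delta>0$, independent of the load, with the following property. Let a motion satisfy $r-a\le D$ at all times, and let $M$ bound $U$ and its initial displacements and velocities. If a bond breaks at a time $t_1\ge T\ln(2+M)$, then either*

1. *another bond breaks in $(t_1,t_1+T]$, or*
2. *no bond ever breaks again, and $\Delta\le(1-\delta)\Delta_+$.*

*Thus the crack either arrests or has $\liminf a(t)/t\ge1/T$.*

**Theorem 3.** *Take the chain or square strip with $\eta=0$, any $b>0$, and $\sigma\le1/2$. Put*
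$$V=\frac{12\,\Delta}{b\sqrt{2N+1}}\ \ \text{(chain)},\qquad V=\frac{24\,\Delta^2}{b\,(2N+1)}\ \ \text{(square)},$$
*and suppose $V\le1$ and $\Delta>\Delta_+$. Every motion that initially coincides with the intact equilibrium far to the right satisfies*
$$0<\liminf a(t)/t\le\limsup r(t)/t\le V .$$

### 2.4 The signal at an intact bond

Constants $C,c,\beta>0$ will not depend on the motion or, unless stated, on the load.

Let $G_B(t)$ solve the homogeneous form of (2.1) with $B$ fixed, $G_B(0)=0$ and $\dot G_B(0)=1$. Its Laplace transform is

$$\hat G_B(s)=\frac{(A_B-\lambda(s))^{-1}}{1+\eta s},\qquad \lambda(s)=-\frac{s^2+bs}{1+\eta s}.$$

This is analytic off the set $\Sigma$ of roots of $s^2+(b+\eta\lambda)s+\lambda$ with $\lambda\in[\lambda_0,\Lambda]$. Under (2.2), $\Sigma$ consists of two conjugate arcs in $\operatorname{Re}s<0$ which avoid the real axis. The real part of $s$ is monotone along each arc.

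Appendix I shows that matrix elements of $G_B$ and of its derivatives, across a horizontal distance $d$, are bounded by

$$Ce^{-\beta(t+d)}. \tag{2.4}$$

Let $f_j=x_j+\eta\dot x_j$ be the force in bond $j$ before it breaks, with $f_j=0$ afterward. Appendix I also shows that, after an initial transient, these forces have the following properties with one fixed constant $C_0$:

- $|f_j|\le C_0$, and $f_j=0$ for $t\ge t_j$;
- $f_j$ has Lipschitz constant $C_0$ on $t<t_j$;
- $|f_j(t_j-)|\ge1$ if $t_j$ is finite.

Bonds broken during the transient are assigned $t_j=-\infty$. If $B$ is the current pattern and $p\notin B$, then

$$x_p(t)=\bar x_p(B)+w(t)+\varepsilon(t),\qquad w(t)=-\sum_{j\in B}\int_{-\infty}^t\langle e_p,G_B(t-t')e_j\rangle f_j(t')\,dt', \tag{2.5}$$

where $|\varepsilon(t)|\le C(2+M)^Ce^{-\beta t}$.

Call any family $(f_j,t_j)_{j\in B}$ with the three listed properties and all $t_j\le0$ a *history*. It defines a bounded function $w$, with $|w(t)|\le Ce^{-\beta t}$ for $t>0$. By the Arzelà–Ascoli theorem, any sequence of histories, translated in time as we please, has a subsequence along which the $t_j$ converge in $[-\infty,\infty]$ and the $f_j$ converge almost everywhere. The limit retains the three properties.

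## 3. Overshoot in the Chain and Square Lattice

**Proposition.** *Assume (2.2). Fix a pattern $B$ differing from a half-line by a finite set, and bonds $p\notin B$ and $i\in B$. There is $C$ with the following property. If a history has $t_i=-R$ finite, and $t_j\le t_i$ for all $j>i$, then*
$$\max_{0\le t\le\tau}w(t)>e^{-\tau^2}\qquad\text{for every }\tau\ge C(1+R).$$

Suppose not. Then there is a sequence of histories with

$$\tau/(1+R)\to\infty,\qquad w\le e^{-\tau^2}\ \text{ on }[0,\tau]. \tag{3.1}$$

Call a quantity *negligible* if it is $O(e^{-c\tau})$ along this sequence.

We use the two-constants theorem (Ransford, 1995) in the following form. Analytic functions that are uniformly bounded on a domain, and negligible on a fixed arc inside it, are negligible on each compact subset.

### 3.1 Laplace transforms

The transforms $\hat f_j(s)=\int e^{-st}f_j\,dt$ are analytic for $\operatorname{Re}s<0$, and bounded there by $C_0/|\operatorname{Re}s|$. For $-\beta<\operatorname{Re}s<0$ the two-sided transform of $w$ is

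$$W(s)=-\sum_{j\in B}\langle e_p,\hat G_B(s)e_j\rangle\,\hat f_j(s). \tag{3.2}$$

This formula continues $W$ to the left half-plane with $\Sigma$ removed.

Split $W=W^-+W^+$ into the contributions of $t<0$ and $t>0$. The part $W^-$ is analytic throughout the left half-plane. So $W^+$ continues to $\mathbb C\setminus\Sigma$, and is uniformly bounded on compact subsets.

Appendix II proves the following from (3.1). For each $\gamma\ge0$ there is $\tau'\ge c\tau$ such that

$$E(s)=W^+(s)-\int_0^{\tau'}e^{-st}w\,dt\quad\text{is negligible on compact subsets of }\{\operatorname{Re}s>-\gamma\}\setminus\Sigma. \tag{3.3}$$

Choose $\gamma$ so that this half-plane contains $\Sigma$. Since $W-E$ is analytic near $\Sigma$, the functions $W$ and $E$ have the same jump across it.

Now let $\Gamma$ be a closed sub-arc across which (3.2) continues analytically from either side, with uniform bounds. Applying the two-constants theorem to each continuation of $E$ gives

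$$\text{the jump of }W\text{ across }\Gamma\text{ is negligible.} \tag{3.4}$$

### 3.2 The top of the band

Work with odd fields. The vertical stiffness of an intact column is a Jacobi matrix. Its eigenvalues $\mu_1<\dots<\mu_n$ are simple, with $n=1$ for the chain and $n=N$ for the square lattice, and each eigenvector stretches the crack bond. Cutting that bond therefore strictly lowers the top eigenvalue. Also $\Lambda=4+\mu_n$.

Fix a column $\ell$ at or to the right of $p$ and of all of $B$. Let $\chi$ be the normalized top eigenvector, placed in column $\ell$. Let $A'$ be the compression of $A_B$ to fields with no top component in the columns beyond $\ell$. Its propagator $G'$ also satisfies (2.4).

Far to the left $A'$ is the cut strip, and far to the right it lacks the top mode. Its essential spectrum therefore ends below $\Lambda$. Choose a closed interval $I\subset(\mu_n,\Lambda)$ disjoint from the spectrum of $A'$.

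The components removed in forming $A'$ make up a half-infinite chain attached to $\chi$. Eliminating that chain gives, on the remaining fields,

$$(A_B-\lambda)^{-1}=(A'-\lambda)^{-1}+\frac{\psi\otimes\psi}{\zeta^{-1}-\langle\chi,\psi\rangle},\qquad \psi=(A'-\lambda)^{-1}\chi, \tag{3.5}$$

where $\zeta+\zeta^{-1}=2+\mu_n-\lambda$ and $|\zeta|<1$.

On $I$ the vector $\psi$ is real and analytic, while $\zeta$ is non-real and of modulus one. The two sides of $I$ give reciprocal values of $\zeta$. Thus (3.5) continues across $I$ from either side, and its jump is a nonvanishing multiple of $\psi\otimes\psi$.

Let $\Gamma$ be the part of the upper arc on which $\lambda(s)\in I$. The jump of $W$ there is a nonvanishing factor times $\Psi_p\Phi$, where

$$\Psi_j(s)=\langle e_j,\hat G'(s)\chi\rangle,\qquad \Phi(s)=\sum_{j\in B}\Psi_j(s)\hat f_j(s).$$

Since $A'$ couples adjacent columns by minus the identity, the Neumann series gives, for large $s$,

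$$\Psi_j(s)=\langle e_\ell,\chi\rangle\,\frac{(1+\eta s)^{\ell-j}}{s^{2(\ell-j)+2}}\,\bigl[1+O(1/s)\bigr]. \tag{3.6}$$

So $\Psi_p$ does not vanish identically, and we may shrink $\Gamma$ to avoid its zeros. By (3.4), $\Phi$ is negligible on $\Gamma$. It is analytic near $\Gamma$ and on the left half-plane off $\Sigma$, so it is negligible on compact subsets of that region as well.

### 3.3 A snapping bond cannot be hidden

For $-\beta<\operatorname{Re}s<0$, $\Phi$ is the transform of

$$h(t)=\sum_{j\in B}\int_{-\infty}^t\langle e_j,G'(t-t')\chi\rangle f_j(t')\,dt' .$$

This function is bounded, and is $O(e^{-\beta t})$ for $t>0$. We show that it tends to zero near the time $-R$. Put

$$\kappa=\frac\beta4\,\frac{\ln(2+R)}{1+R}.$$

Fix $Y>0$, and consider the rectangle $-\beta/2\le\operatorname{Re}s\le-\kappa/2$, $|\operatorname{Im}s|\le Y+1$. In it $|\Phi|\le C/\kappa$, and on its left side $\Phi$ is negligible. Seen from $-\kappa+i\omega$ with $|\omega|\le Y$, the left side has harmonic measure at least $c\kappa$. Hence

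$$|\Phi(-\kappa+i\omega)|\le C\kappa^{-1}e^{-c\kappa\tau}.$$

Let $g$ be a Schwartz function whose Fourier transform is supported in $[-Y,Y]$. Parseval's identity gives

$$\left|\int g(t)\,e^{\kappa t}h(t-R)\,dt\right|\le C\kappa^{-1}e^{\kappa(R-c\tau)}. \tag{3.7}$$

The right side tends to zero, because $\tau/(1+R)\to\infty$.

The function $\ln(2+t)/(1+t)$ decreases for $t\ge0$. It follows that $|e^{\kappa t}h(t-R)|\le C(2+|t|)^{\beta/4}$ for all $t$. Translate the histories by $R$, and pass to a subsequence along which they and $\kappa$ converge. Dominated convergence in (3.7), for all $g$ and $Y$, shows that the limit $h_\infty$ of $h(\cdot-R)$ vanishes identically.

Let $i'$ be the largest index whose limiting break time exceeds $-\infty$. By hypothesis $i'\ge i$ and that time is finite. All limiting forces to the right of $i'$ vanish.

By (3.6), $\Psi_{i'}$ behaves as a nonzero multiple of $s^{-m}$ for some integer $m$, and each $\Psi_j$ with $j<i'$ decays faster. The corresponding kernels vanish to the matching orders at $t=0$. Therefore the $m$th derivative of $h_\infty$ is a nonzero multiple of $f_{i'}$ plus a continuous function. But $f_{i'}$ has a jump of size at least one, so $h_\infty$ cannot vanish. This proves the Proposition. ∎

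## 4. Triangular Lattice (Mode III)

We prove the Proposition for $B=\{j<0\}$, $p=0$, $i=-1$ and $R=0$, with histories in the order $0=t_{-1}\ge t_{-2}\ge\cdots$. Section 3.1 applies without change. The jump is now found by Wiener–Hopf factorization.

### 4.1 Factorization

A glide reflection combined with $u\to-u$ takes $e_j$ to $e_{j+1}$, and commutes with $A_\emptyset$ and $A_{\mathbb Z}$. Let $z=e^{iq}$ be its eigenvalue, and in this section write $c=\cos q$. The intact strip has $N$ bands,

$$\lambda_k(c)=8-4c^2-4z_kc,\qquad z_k=\cos\frac{2\pi k}{2N+1},\qquad k=1,\dots,N,$$

with vertical profiles $\sin[2\pi ky/(2N+1)]$.

The maximum $\Lambda=8+z_N^2$ is reached only by band $N$, at $c=-z_N/2$. These modes stretch the crack bonds by a multiple of $(1+z)\sin[\pi N/(2N+1)]$, which is not zero. Hence the other bands, and the whole spectrum of $A_{\mathbb Z}$, lie below some $\Lambda'<\Lambda$.

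For $\lambda\notin[\lambda_0,\Lambda]$ define

$$Q(z)=1+\sum_j\langle e_j,(A_{\mathbb Z}-\lambda)^{-1}e_0\rangle z^j=\frac{\det(A_\emptyset(q)-\lambda)}{\det(A_{\mathbb Z}(q)-\lambda)},$$

where the determinants are those of the $N\times N$ Bloch matrices. The function $Q$ is even in $q$ and has no zeros or poles on the unit circle. It is therefore a constant times $K(z)K(1/z)$, with $K$ analytic and nonzero in the closed disk and $K(0)=1$.

The numbers $y_j=\langle e_j,(A_B-\lambda)^{-1}e_0\rangle$ satisfy

$$1+\sum_{j<0}y_jz^j=Q(z)\Bigl(1-\sum_{j\ge0}y_jz^j\Bigr).$$

Dividing by $K(1/z)$ and applying Liouville's theorem shows that the left side equals $K(1/z)$. Thus the matrix elements in (3.2) are the Taylor coefficients of $K$, divided by $1+\eta s$.

Let $c_1,c_2$ solve $\lambda_N(c)=\lambda$, and write $2c_\nu=\zeta_\nu+\zeta_\nu^{-1}$ with $|\zeta_\nu|<1$. Separating the top band from $Q$ gives

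$$K(z)=(1-\zeta_1z)(1-\zeta_2z)\tilde K(z),$$

where $\tilde K$ is analytic in $\lambda$ off $[\lambda_0,\Lambda']$.

On a closed interval $I$ just below $\Lambda$, the $c_\nu$ are distinct points of $(-1,1)$. Then $K$ continues across $I$ from either side, and the two sides give reciprocal values of the $\zeta_\nu$. Up to sign, the jump of $K$ is the boundary value of

$$J(z)=\sum_{j\ge1}J_jz^j=\tilde K(z)(\alpha_1z+\alpha_2z^2),$$

where

$$\alpha_1=\sum_\nu(\zeta_\nu^{-1}-\zeta_\nu),\qquad \alpha_2=\zeta_1\zeta_2-\frac1{\zeta_1\zeta_2}.$$

Being symmetric in $\zeta_1$ and $\zeta_2$, $J$ is analytic for $\lambda\notin[\lambda_0,\Lambda]$.

### 4.2 Behavior at large $s$

Pass to a limit of the histories in (3.1). By (3.4) and analytic continuation, the limit satisfies

$$\sum_{j\ge1}J_j(\lambda(s))\,\hat f_{-j}(s)=0 \tag{4.1}$$

on the far negative real axis.

As $s\to-\infty$ we have $|\lambda|\to\infty$ and $\zeta_\nu\to0$. The sum of the absolute values of the coefficients of $Q-1$ tends to zero, and hence so does that of $\tilde K-1$. Using $c_1+c_2=-z_N$ and $4c_1c_2=\lambda-8$, we find

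$$J_1\to-2z_N\ne0,\qquad |J_2|\sim|\lambda|,\qquad \sum_{j\ge3}|J_j|=o(|\lambda|).$$

Also $|\hat f_j|\le C_0e^{-|s|\,|t_j|}/|s|$, while $\liminf|s\hat f_j|\ge1$ if $t_j=0$.

If $t_{-2}=0$, the second term of (4.1) dominates all the others. If $t_{-2}<0$, the first term is of order $1/|s|$ and the rest is exponentially small. In either case (4.1) fails, and the proof is complete. ∎

## 5. Forbidden Velocities

### 5.1 Compact tips: proof of Theorem 2

Translate so that $a=0$ just after the break at $t_1$. Only finitely many patterns $B$ are possible.

Some bond $i\ge-D-1$ has just broken. Either bond $-1$ has, or it was broken earlier, in which case $a\ge-D$ before the break. When $D=0$ it is bond $-1$.

The Proposition therefore applies, with $R=0$, to each intact $p\in[0,D]$. Fix one $\tau$ that serves in all these cases, and put $\delta=e^{-\tau^2}/2$. Choose $T\ge\tau$ so large that $t_1$ is past the transient, that $|\varepsilon|<\delta/2$ after $t_1$, and that $|w|<\delta/2$ after $t_1+T$.

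Suppose nothing breaks in $(t_1,t_1+T]$. If $\bar x_p\ge1-\delta$, then $x_p<1$ and (2.5) give $w<e^{-\tau^2}$ for a time $\tau$. This contradicts the Proposition. Applying it to the forces $-f_j$ likewise excludes $\bar x_p\le-1+\delta$.

So $|\bar x_p|<1-\delta$ for all these $p$, and by (2.5) none of them can be the next to break. A break beyond $D$ would violate $r-a\le D$. The crack has therefore stopped, and $\Delta/\Delta_+\le|\bar x_0|<1-\delta$. ∎

### 5.2 Arbitrary order of breaking: proof of Theorem 1

All statements below refer to times late enough that $\varepsilon$ is as small as required. How late may depend on the motion and on the load.

*Overloaded bonds fail promptly.* For each $\theta>0$ there is $T_1$ such that

$$\bar x_a(B(t))\ge1+\theta\quad\Longrightarrow\quad\text{bond }a\text{ breaks before }t+T_1. \tag{5.1}$$

To see this, consider the $2L+1$ bonds within distance $L$ of $a$. Any time interval of length $(2L+2)L$ contains one of length $L$ in which none of them breaks. If $a$ is intact at the end of it, then $w=O(e^{-\beta L})$ by (2.4), while $\bar x_a\ge1+\theta$ by (2.3). For large $L$ this contradicts $x_a<1$.

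It follows that $a(t)\to\infty$ whenever $\Delta>\Delta_+$. It also follows that the theorem holds for $\Delta\ge(1+\theta_0)\Delta_+$, for any fixed $\theta_0>0$. Since $\sigma$ is a fixed fraction of $\Delta/\Delta_+$, we can choose $\theta_0$ so that $\sigma\le1-c$ on the remaining range of loads.

*Ligaments are short.* On this range the static extensions are uniformly bounded. Exponential decay of $A_\emptyset^{-1}$, together with (2.4) and (2.5), gives

$$x_p=\sigma+O(e^{-\beta(p-r)})+\varepsilon\qquad\text{for }p\ge r.$$

New breaks therefore occur at most a fixed distance $D_0$ beyond $r$. Once $a$ has passed the damage created at early times, $a<r$ implies that some bond in $(a,a+D_0]$ is broken. By (2.3), $\bar x_a$ then exceeds one by a fixed margin. So (5.1) supplies a $T_1$, independent of the load, such that $a$ advances within time $T_1$ whenever $a<r$.

*Clean tips do not wait long.* Suppose the tip becomes clean at bond $p$ at time $t'$. Let bond $p-1$ have broken at time $t'-R$. During $[t'-R,t')$ we had $a<r=p$. Hence $R\le n_pT_1$, where $n_p$ is the advance of $a$ during $(t'-R,t']$.

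While the tip remains clean, $x_p<1<\bar x_p+\varepsilon$, so $w<0$. By the Proposition with $i=p-1$, this lasts at most

$$C(1+R)\le C(1+n_pT_1).$$

The intervals $(t'-R,t']$ belonging to different $p$ are disjoint, because $r=p$ on each. Thus the $n_p$ sum to at most the total advance of $a$. Each clean episode also has its own value of $a$.

Adding the time spent with $a<r$, we obtain

$$t\le\bigl[T_1+C(1+T_1)\bigr]\,a(t)+\text{const}.$$

The coefficient of $a(t)$ depends on neither the motion nor the load. ∎

## 6. Comparison with the Steady-State Theory

A steady state has a clean tip, so Theorem 2 with $D=0$ includes the existence of a forbidden band of steady velocities. It also excludes slow periodic, quasi-periodic and irregular motion of a compact tip. In the units of Marder and Gross, condition (2.2) at $N=9$ allows $b<0.33$ in two dimensions and $b<2/3$ in the chain. The positive values of $b$ they used at this width lie well inside these ranges.

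Theorem 1 says that the onset of fracture is discontinuous. A crack can rest at any load below $\Delta_+$, and at any load above it the mean speed is at least $v_*$. Theorem 2 adds hysteresis. For $(1-\delta)\Delta_+<\Delta<\Delta_+$, a compact tip that is still moving after the transient never stops.

Theorem 3, proved in Appendix III, shows that the damping cannot be unrestricted. Fix any $b>0$ and any $\Delta>2$. In wide strips cracks then run forever, at mean speeds that tend to zero as $N\to\infty$. The order of the limits $N\to\infty$ and $b\to0$, which Marder and Gross regarded as immaterial, thus matters: taking the first one first gives zero speed at every such load. The dependence of steady states on width and viscosity was studied by Kessler and Levine (1999) and Kessler (2000), whereas the bound here applies to unsteady motion too.

The results have limits. The constants $v_*$ and $T$ come from a compactness argument. We have neither computed them nor shown that they stay bounded away from zero and infinity as the damping vanishes, and we do not recover the figure of 30%. Below $\Delta_+$ we have assumed a bounded process zone, and in the triangular lattice we have assumed a clean tip. Mode I, and the breaking of bonds off the midline, remain open.

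## Appendix I. Bounds on the Forces

This Appendix does not use (2.2). The set $\Sigma$ is always a compact subset of $\operatorname{Re}s<0$. On compact sets disjoint from it, $\hat G_B$ is bounded uniformly in $B$.

The matrix $A_B$ has finite range. Conjugating it by the weight $e^{\beta m}$, where $m$ is the horizontal coordinate, changes it by $O(\beta)$ in norm. For small $\beta$ the conjugated $\hat G_B$ is therefore still bounded, so its matrix elements decay exponentially with distance (Combes and Thomas, 1973). Now write

$$G_B(t)=\frac1{2\pi i}\oint e^{st}\hat G_B(s)\,ds,$$

with a contour enclosing $\Sigma$ in $\operatorname{Re}s\le-\beta$. This gives (2.4). The same proof applies to $A'$.

Let $u^{\rm cut}=A_{\mathbb Z}^{-1}F$, and treat the crack bonds as external forces on the cut strip. Duhamel's formula gives

$$u(t)=u^{\rm cut}+O(Me^{-\beta t})-\sum_j\int_0^{\min(t,t_j)}G_{\mathbb Z}(t-t')e_j\,(x_j+\eta\dot x_j)\,dt',$$

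where the sum runs over the initially intact bonds. The formula for $\dot u$ has $\dot G_{\mathbb Z}$ in place of $G_{\mathbb Z}$.

Integrate the terms in $\dot x_j$ by parts. Only $x_j$ remains, and $|x_j|\le1$ on the range of integration. By (2.4), $u-u^{\rm cut}$ and $\dot u$ are bounded by a constant independent of the load, for $t\ge t_0=C\ln(2+M)$. Equation (2.1) then bounds $\ddot u$. This gives the bound and the Lipschitz constant for $f_j$. At a break $|x_j|=1$ and $x_j\dot x_j\ge0$, so $|f_j(t_j-)|\ge1$.

Finally, let $B$ be the pattern at time $t$. Throughout $[t_0,t]$,

$$\ddot u+b\dot u+A_B(u+\eta\dot u)=F-\sum_{j\in B}f_je_j .$$

Multiply each $f_j$ by a ramp that rises from $0$ to $1$ on $[t_0,t_0+1]$, and discard the bonds broken before $t_0+1$. The discarded forces and the state at time $t_0$ contribute $O\bigl((1+M)e^{-\beta(t-t_0)}\bigr)$. Duhamel's formula now gives (2.5).

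## Appendix II. Signals of One Sign

This Appendix proves (3.3). Let $P(\gamma)$ be the statement that

$$\int_0^{\tau'}|w|\,e^{\gamma t}\,dt\le C\qquad\text{for some }\tau'\in[c\tau,\tau].$$

Clearly $P(0)$ holds.

Assume $P(\gamma)$. Then $E$ is uniformly bounded on compact subsets of the connected set $\{\operatorname{Re}s>-\gamma\}\setminus\Sigma$. For $\operatorname{Re}s\ge1$ it is $O(e^{-\tau'})$. The two-constants theorem gives (3.3) for this $\gamma$.

It remains to increase $\gamma$. Let $d>0$ be the distance from $\Sigma$ to the real axis, and put $s_0=-\gamma+d/4$. Apply Cauchy's estimates at $s_0$, with radius $3d/4$ for $W^+$ and radius $d/8$ for $E$. They give

$$\left|\int_0^{\tau'}w\,e^{-s_0t}\frac{t^m}{m!}\,dt\right|\le C\Bigl(\frac4{3d}\Bigr)^m+Ce^{-c\tau}\Bigl(\frac8d\Bigr)^m .$$

By (3.1), $|w|\le2e^{-\tau^2}-w$ on $[0,\tau']$. Multiply the last estimate by $(d/2)^m$ and sum over $m\le n=\lfloor c'\tau\rfloor$. If $c'$ is small enough,

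$$\int_0^{\tau'}|w|\,e^{-s_0t}\sum_{m\le n}\frac{(td/2)^m}{m!}\,dt\le C+C4^ne^{-c\tau}+2\tau e^{C\tau-\tau^2}\le C .$$

For $t\le n/d$ the sum is at least $e^{td/2}/2$, by Markov's inequality for the Poisson distribution. Thus $P(\gamma+d/4)$ holds, with $\tau'$ replaced by $\min(\tau',n/d)$. Any $\gamma$ is reached in finitely many steps. ∎

## Appendix III. Speed Limit in Wide Strips

This Appendix proves Theorem 3. The lower bound follows from (5.1), whose proof did not use (2.2).

For the upper bound, let $y$ be the deviation from the intact equilibrium. It satisfies

$$\ddot y+b\dot y+A_By=\sigma\sum_{j\in B}e_j .$$

Put $\alpha=2\sigma$ for the chain and $\alpha=4\sigma^2$ for the square lattice. Then $\alpha\le1$ and $V=6\alpha/b$. Put $k=\alpha V$, so that $kb=6\alpha^2$ and $k\le b/6$.

Give column $m$ the weight $\rho_m=e^{\alpha(m-Vt)}$, and use this weight in all norms and inner products. Let $P$ be twice the weighted energy of $y$ in the intact vertical springs, including those attached to the grips. Define

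$$H=\sum_m\rho_m|y_{m+1}-y_m|^2,\qquad Z=\sigma\sum_{j\in B}\rho_j(x_j-\sigma),\qquad n=\sum_{j\in B}\rho_j,\qquad g=\frac{1-\sigma^2}2\ge\frac38,$$

and

$$\mathcal L=\tfrac12\bigl(\|\dot y\|^2+H+P\bigr)-Z+gn+k\bigl(\langle y,\dot y\rangle+\tfrac12b\|y\|^2\bigr).$$

These quantities are finite for the assumed initial data, since $A_B$ is bounded on the weighted space. When bond $j$ breaks, $\mathcal L$ changes by $\rho_j(1-x_j^2)/2=0$.

Between breaks, summation by parts gives

$$\dot{\mathcal L}=-k\mathcal L-(b-k)\|\dot y\|^2-k(H+P-Z)+\mathcal R,\qquad |\mathcal R|\le2\sinh(\alpha/2)\sqrt H\,\|\dot y+ky\| .$$

Put $S=\|\dot y\|^2+k^2\|y\|^2$. Since $4\sinh^2(\alpha/2)\le2\alpha^2$, we have

$$|\mathcal R|\le\tfrac32kH+\tfrac b9S,\qquad k^2|\langle y,\dot y\rangle|\le\tfrac b{12}S .$$

With $X=P+\alpha^2\|y\|^2$, it follows that

$$\dot{\mathcal L}\le-k\bigl(\tfrac32X-2Z+gn\bigr),\qquad \mathcal L\ge\tfrac12X-Z+gn. \tag{III.1}$$

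In each broken column, $\sigma^2(x_j-\sigma)^2$ is at most half of that column's unweighted contribution to $X$. For the chain this follows from $(x_j-\sigma)^2\le2|y_j|^2$. For the square lattice, telescope $y^2$ along each half-column up to the grip. In unweighted norms on the half-column, this bounds the squared displacement at the crack face by

$$2\,|\nabla y|\,|y|\le\frac{|\nabla y|^2+\alpha^2|y|^2}{\alpha},$$

and the claim follows because $2\sigma^2/\alpha=1/2$.

The Cauchy–Schwarz inequality now gives $Z\le\sqrt{nX/2}$. Substituting in (III.1),

$$\dot{\mathcal L}\le-k\bigl(g-\tfrac13\bigr)n\le0,\qquad \mathcal L\ge\bigl(g-\tfrac14\bigr)n\ge\frac n8 .$$

Therefore $e^{\alpha(r(t)-1-Vt)}\le n\le8\mathcal L(0)$, and $r(t)\le Vt+\text{const}$. ∎
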